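\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\ubar}{\bar u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Exponential decay for conservation laws on manifolds]{Exponential decay for geometry-compatible conservation laws on manifolds with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

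\begin{abstract}
We determine the large-time behavior of entropy solutions to geometry-compatible scalar conservation laws on a compact manifold, in the presence of a smooth, nondegenerate, incompressible transport noise of arbitrarily small intensity. There is no viscosity and no damping, so that only shocks dissipate. All bounded solutions with mean $\ubar$ converge to $\ubar$ if and only if the flux is not affine near $\ubar$. The convergence is {\sl exponential,} uniformly over bounded sets of data, if and only if some derivative of the flux of order at least two at the state $\ubar$ is nonzero somewhere on the manifold. The nonlinearity may thus be confined to one direction and to a small open set. Without noise, the uniform rate on the sphere is algebraic at best. The main tool is a multidimensional interaction estimate, which bounds the oscillations of a solution by its entropy dissipation at every amplitude.
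\end{abstract}
\maketitle

\section{Introduction}

Ben-Artzi and LeFloch \cite{BL} (see also Panov \cite{P97}) carried Kruzkov's theory \cite{Kr} over to compact Riemannian manifolds. They identified the {\sl geometry-compatible} conservation laws, whose flux is divergence-free for each value of the unknown. For these laws every $L^p$ norm of an entropy solution is nonincreasing, whatever the geometry. The next question, for the theory and for the flows on the sphere that motivated it, is whether shocks really drive the solution to equilibrium, and how fast. On a flat torus much is known, and the general rates are algebraic. On other manifolds the characteristics stretch the solution and its total variation may grow exponentially. For this reason Debussche and Vovelle \cite{DV} obtained convergence there only under the assumption that the trajectory is compact.

We answer the question, on every compact manifold of dimension $n\ge2$, when the law is stirred by random incompressible vector fields:
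\begin{equation}\label{eq}
du+\dive\big(f(x,u)\big)\,dt+\sum_{j=1}^N\sigma_j\cdot\nabla u\circ dW^j=0 .
\end{equation}
Such a term is a common model for unresolved eddies. The fields $\sigma_j$ are smooth and may be arbitrarily small. By themselves they only rearrange the solution and dissipate nothing. Theorem~\ref{main} gives a necessary and sufficient condition on $f$ for decay to the mean, and a necessary and sufficient condition for exponential decay. To our knowledge, neither a decay criterion nor an exponential rate was known for \eqref{eq}, even on a torus.

Two lines of earlier work are close to ours. Gess and Souganidis \cite{GS} proved algebraic decay on the torus for inviscid laws with a deterministic or a Brownian flux which is independent of $x$ and nonlinear in every direction. For {\sl linear viscous} equations, mixing is known to enhance dissipation \cite{CKRZ}, and random stirring gives an exponential rate uniform in the viscosity \cite{BBP,GY}. In \eqref{eq} the dissipation is nonlinear and weakens as the solution decays. If the characteristic speed varies by $\lambda^k$ across a wave of amplitude $\lambda$, the wave breaks in unit time only when its length is below $\lambda^k$. Stirring needs a time of order $\log(1/\lambda)$ to reach that scale, and paying this price at each halving of the amplitude would not give an exponential rate. We must therefore show that the shocks do not regenerate large scales, and treat all amplitudes at once.

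The paper is arranged in the following way. Section~\ref{PRE} recalls the flat theory. Section~\ref{SET} defines the noise and the solutions, and states the main theorem. Section~\ref{INT} contains the interaction estimate, which is the principal new ingredient. Section~\ref{MIX} shows that the solution stays mixed down to the scale at which it breaks; its linear part is a theorem of Bedrossian, Flynn, and Punshon-Smith \cite{BFP}. The main theorem is proved in Section~\ref{DEC}. Section~\ref{DET} gives two deterministic results for comparison. We do not settle the deterministic decay problem on a general manifold.

\section{Preliminaries}\label{PRE}

Consider periodic solutions of $\del_tu+\dive f(u)=0$ in $\RR^n$. When $n=1$ and $f$ is uniformly convex, Lax \cite{Lax} proved that they approach their mean at the rate $1/t$, which is optimal. When $n\ge2$, decay was established by Chen and Frid \cite{CF}. It holds for all data with mean $\ubar$ exactly when $\ell\cdot f$ is not affine near $\ubar$ for any nonzero vector $\ell$ of the dual lattice \cite{Daf,P16}. Algebraic rates are given in \cite{GS}.

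Our method starts from a one-dimensional idea. For two levels $\xi>\eta$, consider the pairs $(x,y)$ such that $u(x)>\xi$ and $u(y)\le\eta$. By the kinetic formulation \cite{LPT}, these pairs move with the velocities $f'(\xi),f'(\eta)$, up to terms governed by the entropy dissipation. There are no such pairs on the diagonal $x=y$. Hence the number of approaching pairs is controlled by the dissipation. Quadratic functionals of this kind go back to Glimm, Bony, and Varadhan, and were used at the kinetic level by Golse and Perthame \cite{GP}.

When $n\ge2$, two characteristics usually miss each other. We will see that the noise restores the argument. A pair which is due to collide after a time $\tau$ is spread transversally over a distance of order $\tau^{3/2}$, as in Kolmogorov's equation, and this smoothing is enough to control the dissipation terms.

\section{Conservation laws with transport noise}\label{SET}

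\subsection*{Background and notation}

Let $M$ be a compact, connected Riemannian manifold without boundary, of dimension $n\ge2$ and of unit volume. We write $dx$ for the volume, $|S|$ for the measure of a set, $d(x,y)$ for the distance, and $\|\cdot\|_q$ for the $L^q$ norm. Vector fields act on functions as derivations. A field $V$ on $M$ induces on $M\times M$ the field
$$V^{(2)}:=V(x)\cdot\nabla_x+V(y)\cdot\nabla_y .$$
Let $(e_i)$ be an orthonormal basis of the functions with zero mean, with $-\Delta e_i=\nu_i^2e_i$. For such functions we set $\|w\|_{-s}^2:=\sum_i\nu_i^{-2s}\la w,e_i\ra^2$. The kernel of $K_r:=e^{r^2\Delta}$ satisfies
\begin{equation}\label{heat}
0\le K_r(x,y)\le C\max(r^{-n},1),\qquad \int K_r(x,y)\,d(x,y)^2\,dy\le Cr^2 .
\end{equation}

A {\sl geometry-compatible flux} is a smooth family of vector fields $f(\cdot,\xi)$, $\xi\in\RR$, with $\dive f(\cdot,\xi)=0$. We set $a:=\del_\xi f$.

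\subsection*{A class of noises}

\begin{definition}
A finite family of smooth divergence-free vector fields $\sigma_1,\dots,\sigma_N$ is called a {\rm nondegenerate noise} if:
\begin{itemize}
\item[(N1)] for $x\ne y$, the pairs $(\sigma_j(x),\sigma_j(y))$ span $T_xM\times T_yM$;
\item[(N2)] for each $x$, the pairs $(\sigma_j(x),\nabla\sigma_j(x))$ span $T_xM\times\mathfrak{sl}(T_xM)$.
\end{itemize}
\end{definition}

These conditions are unaffected if the $\sigma_j$ are multiplied by a small constant. Since $n\geq2$, (N2) implies that the lifts of the $\sigma_j$ to $TM\setminus0$ and to $T^*M\setminus 0$ span the tangent spaces of these manifolds. In particular, the pairs $(\sigma_j(x),\nabla_\vv\sigma_j(x))$ span $T_xM\times T_xM$ for each $\vv\ne0$.

\begin{lemma}
Every $M$ carries a nondegenerate noise. On the sphere $S^2\subset\RR^3$, one can take the eight fields whose stream functions are the spherical harmonics of degrees one and two.
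\end{lemma}

\begin{proof}
In volume-preserving coordinates, a divergence-free affine field is the divergence of a skew matrix field, which can be cut off. So every element of $T_xM\times\mathfrak{sl}(T_xM)$ is the jet of a divergence-free field supported near $x$. By compactness, finitely many fields give (N2). By Taylor's formula they give (N1) near the diagonal, and finitely many more handle the remaining pairs.

On $S^2$, the eight fields span the fields $x\times b$ and $x\times Sx$, with $b\in\RR^3$ and $S$ symmetric and trace-free. The rotations give all values and skew derivatives at a point $x$. The matrices with $Sx=0$ give the symmetric trace-free derivatives. This proves (N2). If $y\ne\pm x$, the rotations span the motions preserving $x\cdot y$, while the second family changes $x\cdot y$ at the rate $(y\times x)\cdot S(x-y)$, which is nonzero for some $S$. If $y=-x$, one family is odd, the other is even, and each spans $T_xS^2$. This proves (N1).
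\end{proof}

\subsection*{Weak solutions}

Let $W^j$ be independent Brownian motions, $X$ a smooth divergence-free field, and $\phi_{r,t}$ the stochastic flow of
$$dx=X(x)\,dt+\sum_j\sigma_j(x)\circ dW^j .$$
We write $\phi_t=\phi_{0,t}$. These diffeomorphisms preserve the volume and have independent stationary increments. Their $C^m$ norms, and those of their inverses, have moments of all orders on bounded time intervals \cite{Ku}. By submultiplicativity there is $\Lambda>0$ such that
\begin{equation}\label{flow}
\EE\|D\phi_t\|_\infty^2+\EE\|D\phi_t^{-1}\|^2_\infty\le Ce^{\Lambda t}.
\end{equation}
Following \cite{FG}, we remove the noise by a change of variables.

\begin{definition}
A process $u$ is an {\rm entropy solution} of \eqref{eq} with data $u_0\in L^\infty(M)$ if, almost surely, $v(t):=u(t)\circ\phi_t$ is the entropy solution with data $u_0$ of the conservation law with the time-dependent, geometry-compatible flux $\phi_t^*\big(f(\cdot,\xi)-\xi X\big)$.
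\end{definition}

The choice of $X$ is immaterial, since two choices differ by a volume-preserving change of variables of class $C^1$ in time. The theory of \cite{BL} was extended to time-dependent fluxes in \cite{LM}. Our flux is only continuous in $t$, but neither the total variation bound nor the uniqueness proof uses a time derivative of the flux, so it suffices to mollify in $t$. We thus have a unique adapted solution $u\in C(\RR_+;L^1(M))$, with the following standard properties.

Its mean is constant. The integral $\int U(u(t))\,dx$ is nonincreasing for every convex $U$, and so is the $L^1$ distance between two solutions. By uniqueness, $u$ is a time-homogeneous Markov process.

Next, apply the kinetic formulation \cite{LPT,DV} to $v$, with the test function $\varphi(\phi_t(x),\xi)$ and It\^o's product rule. For $\chi:=\one_{u(t,x)>\xi}$ and $\varphi\in C_c^\infty(M\times\RR)$ this gives
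\begin{equation}\label{kin}
\begin{aligned}
d\la\chi,\varphi\ra={}&\Big\la\chi,\ a\cdot\nabla\varphi+\frac12\sum_j\sigma_j^2\varphi\Big\ra dt+\sum_j\la\chi,\sigma_j\varphi\ra\,dW^j\\
&-\int\del_\xi\varphi\ m(dt,dx,d\xi).
\end{aligned}
\end{equation}
The entropy dissipation measure $m\ge0$ has no atoms in time, and for every bounded interval $J$
\begin{equation}\label{mass}
m(\RR_+\times M\times J)\le\int_J\int_M(u_0-\xi)_+\,dx\,d\xi .
\end{equation}

\subsection*{The main result}

\begin{definition}
The flux has {\rm finite order} at a state $\ubar$ if $\del_\xi^{k+1}f(\cdot,\ubar)$ is not the zero vector field for some $k\ge1$. The least such $k$ is its {\rm order.}
\end{definition}

If $f$ is analytic in $\xi$, this simply says that $f$ is not affine in $\xi$. For $A>0$ we measure the decay by
$$\Theta_A(t):=\sup\Big\{\EE\|u(t)-\ubar\|_1:\ \int u_0\,dx=\ubar,\ \ \|u_0-\ubar\|_\infty\le A\Big\}.$$

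\begin{theorem}\label{main} {\rm (Decay of entropy solutions.)}
Consider \eqref{eq} with a geometry-compatible flux and a nondegenerate noise. Let $\ubar\in\RR$ and $A>0$.

{\rm 1.} All entropy solutions with mean $\ubar$ converge to $\ubar$ almost surely in $L^1(M)$ if and only if there is no neighborhood $J$ of $\ubar$ such that $\del^2_\xi f\equiv0$ on $M\times J$.

{\rm 2.} If $f$ has finite order at $\ubar$, there are constants $C,c>0$ such that
\begin{equation}\label{exp}
C^{-1}e^{-Ct}\le\Theta_A(t)\le Ce^{-ct},\qquad t\ge0.
\end{equation}
Moreover, for each datum in the definition of $\Theta_A$ there is a random variable $\Xi$, with $\EE\,\Xi\le C$, such that almost surely
$$\|u(t)-\ubar\|_q^q\le A^{q-1}\,\Xi\,e^{-ct/2},\qquad t\ge0,\quad 1\le q<\infty .$$

{\rm 3.} If $f$ does not have finite order at $\ubar$, then $e^{ct}\Theta_A(t)\to\infty$ for every $c>0$.
\end{theorem}

From now on we translate $\ubar$ to $0$ and choose
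$$X:=a(\cdot,0),\qquad \tilde f(x,\xi):=f(x,\xi)-f(x,0)-\xi X(x).$$
The weak form of the equation for $v$ says that, almost surely, for all smooth $\varphi$,
\begin{equation}\label{weak}
\int\big(u(t)\circ\phi_t-u_0\big)\varphi\,dx=\int_0^t\!\!\int\tilde f(x,u(r))\cdot\nabla(\varphi\circ\phi_r^{-1})\,dx\,dr .
\end{equation}
When $f$ has order $k$ at $0$, we have, locally in $\xi$,
\begin{equation}\label{order}
a(x,\xi)=X(x)+\xi^kY(x)+O(\xi^{k+1}),\qquad Y\not\equiv0,\qquad \tilde f=O(\xi^{k+1}).
\end{equation}

\section{An interaction estimate on manifolds}\label{INT}

In this section $f$ has order $k$ at $0$, and $u_0$ is any bounded function, with any mean. Constants are independent of $u_0$. The amplitude $\lambda$ ranges over the dyadic numbers $2^{-j}$, $j\geq 0$, and the associated length is
$$\eps:=\lambda^k .$$
For $L\ge1$, the oscillations of a function $w$ at amplitude $\lambda$ and length $\eps$ are measured by
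$$I_{\lambda,L}(w):=\eps^{-n}\,\Big|\big\{(x,y):\ \eps/L\le d(x,y)\le L\eps,\ \ w(x)>4\lambda,\ \ w(y)\le\lambda\big\}\Big| .$$

\begin{theorem}\label{inter} {\rm (Interaction estimate.)}
There is a dyadic $\lambda_0\le 1$ and, for each $L\ge1$, a constant $C_L$ such that, for all dyadic $\lambda\le\lambda_0$,
$$\EE\int_0^\infty I_{\lambda,L}(u(t))\,dt\le C_L\,D,\qquad D:=\frac1\lambda\int(u_0-\lambda)_+\,dx .$$
\end{theorem}

It is essential that $C_L$ does not depend on $\lambda$. The theorem rests on two lemmas, which we state before giving the proofs. For $x,y\in M$ and $\alpha,\beta\in(1,4)$, set
$$F(t):=\one_{u(t,x)>\lambda\alpha}\,\one_{u(t,y)\le\lambda\beta},\qquad \la F,\Psi\ra:=\int F\,\Psi\,dx\,dy\,d\alpha\,d\beta,$$
$$\Lcal:=a(x,\lambda\alpha)\cdot\nabla_x+a(y,\lambda\beta)\cdot\nabla_y+\frac12\sum_j\big(\sigma_j^{(2)}\big)^2,$$
$$\|\Psi\|_*:=\sup_{x,\alpha,\beta}\int\big(|\Psi|+|\del_\alpha\Psi|\big)\,dy+\sup_{y,\alpha,\beta}\int|\del_\beta\Psi|\,dx .$$
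Fix a time $T>0$. No constant below depends on it.

\begin{lemma}\label{two} {\rm (Two-point inequality.)}
For all $\Psi\in C^2_c(M\times M\times(1,4)^2)$,
$$\EE\int_0^T\la F,\Lcal\Psi\ra\,dt\le C\,\|\Psi\|_*\,D .$$
\end{lemma}

Given a smooth probability density $\omega(\alpha,\beta)$ with compact support in $(1,4)^2$, define a measure on $M\times M$ by
$$\mu(S):=\eps^{-n}\,\EE\int_0^T\la F,\omega\one_S\ra\,dt .$$
For a set $\Ocal\subset TM$, let $\Ocal_\eps$ be its image under $(x,\vv)\mapsto(x,\exp_x(\eps\vv))$.

\begin{lemma}\label{cusp} {\rm (Approaching pairs.)}
There exist $\lambda_0$, a density $\omega$, and a nonempty open set $\Ocal\Subset TM\setminus0$ such that $\mu(\Ocal_\eps)\le CD$ for all $\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{two}]
Since all our vector fields are divergence-free, $1-\chi$ satisfies \eqref{kin} with $m$ replaced by $-m$. When $\Psi$ is the product of a function of $(x,\alpha)$ and a function of $(y,\beta)$, It\^o's product rule gives
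$$
\begin{aligned}
&\EE\int_0^T\la F,\Lcal\Psi\ra\,dt=\EE\la F(T)-F(0),\Psi\ra\\
&\quad+\lambda^{-2}\,\EE\int m(dt,dx,d\xi)\int\one_{u(t,y)\le\lambda\beta}\,(\del_\alpha\Psi)(x,y,\xi/\lambda,\beta)\,dy\,d\beta\\
&\quad-\lambda^{-2}\,\EE\int m(dt,dy,d\eta)\int\one_{u(t,x)>\lambda\alpha}\,(\del_\beta\Psi)(x,y,\alpha,\eta/\lambda)\,dx\,d\alpha ,
\end{aligned}
$$
where $t$ runs over $[0,T]$. The cross variation supplies the mixed derivatives in $\Lcal$. By linearity and density the identity holds for all $\Psi$. By \eqref{mass}, $m(\RR_+\times M\times[\lambda,4\lambda])\le3\lambda^2D$, which bounds the last two terms. The first term is bounded by means of
$$\int_1^4|\{u(t)>\lambda\alpha\}|\,d\alpha\le\frac1\lambda\int(u(t)-\lambda)_+\,dx\le D .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cusp}]
We construct a subsolution of $\Lcal$ which is singular on the diagonal.

{\sl Step 1. Coordinates.} The field
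$$b:=\eps^{-1}\big(a(\cdot,\lambda\alpha)-a(\cdot,\lambda\beta)\big)$$
is smooth in $(x,\alpha,\beta,\lambda)$ up to $\lambda=0$, where it equals $(\alpha^k-\beta^k)Y$. Choose a chart in which $Y(0)$ is the first basis vector. Let $B(x)$ be the identity matrix with its first column replaced by $b(x)$. It is invertible when $|x|\le2\rho$, $(\alpha,\beta)$ is near $(3,2)$, and $\lambda\le\lambda_0$, provided $\rho,\lambda_0$ are small. We keep $\alpha-\beta\ge1/2$. All estimates below are uniform in these parameters. Replace $y$ by the variable $h$, $|h|<1$, defined by
$$y=x+\eps B(x)h,\qquad h=(\tau,z)\in\RR\times\RR^{n-1}.$$
For small $\lambda_0$, this is a change of variables with Jacobian comparable to $\eps^n$, both from $h$ to $y$ at fixed $x$ and from $h$ to $x$ at fixed $y$.

In the variables $(x,h)$ we have $V^{(2)}=V(x)\cdot\nabla_x+S_V\cdot\nabla_h$, where
$$S_V=B^{-1}\Big(\frac{V(x+\eps Bh)-V(x)}{\eps}-(V\cdot\nabla B)h\Big).$$
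This is smooth up to $\eps=0$ and satisfies $S_V(x,0)=0$ and $\del_\tau S_V(x,0)=B^{-1}[b,V]$. The field $\eps b\cdot\nabla_x$, taken at fixed $y$, becomes $\eps b\cdot\nabla_x-\del_\tau+O(\eps|h|)\cdot\nabla_h$. Therefore
\begin{equation}\label{Lform}
\Lcal=-\del_\tau+V_0+\frac12\sum_{j\ge1}V_j^2,\qquad V_j=\sigma_j^{(2)}\quad(j\ge1),
\end{equation}
where all the fields $V_0,\dots,V_N$ have uniformly smooth coefficients and their $h$-components vanish at $h=0$.

For $j\ge1$, the $z$-component of $V_j$ is $\tau q_j(x)+O(|z|+\tau^2)$, where $q_j$ consists of the last $n-1$ entries of $B^{-1}[b,\sigma_j]$. By (N2), the vectors $[b,\sigma_j]=\nabla_b\sigma_j-\nabla_{\sigma_j}b$ span $T_xM$. So the matrix
$$\Sigma(x):=\sum_jq_j\otimes q_j$$
is uniformly positive definite.

{\sl Step 2. The subsolution.} For $|x|<\rho$, $\tau>0$, and a small constant $c_0\le1$, set
$$G:=c_0\,\tau^{-3(n-1)/2}\exp\Big(-\frac{3\,z\cdot\Sigma(x)^{-1}z}{2\tau^3}-\tau^{1/4}-\frac1{\rho^2-|x|^2}\Big).$$
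Without the factor $e^{-\tau^{1/4}}$, this is a Gaussian in $z$ with covariance $\tau^3\Sigma/3$. Hence
\begin{equation}\label{kolm}
-\del_\tau G+\frac{\tau^2}2\,\Sigma:\nabla_z^2G=\frac14\,\tau^{-3/4}G .
\end{equation}
Let $\Omega:=\{G\ge1\}$ and $\ell:=\log(1/\tau)$. On $\Omega$ we have
$$\tau\le c_0^{2/(3n-3)},\qquad|z|\le C\tau^{3/2}\ell^{1/2},\qquad(\rho^2-|x|^2)^{-1}\le C\ell,$$
with $C$ independent of $c_0$. In particular $|h|\le2\tau\le1/2$ if $c_0$ is small. Differentiating $G$, we find on $\Omega$
\begin{equation}\label{der}
|\nabla_x^{i}\,\del_\tau^{j}\,\nabla_z^{l}G|\le C\ell^4\,\tau^{-j-3l/2}\,G,\qquad i+j+l\le2 .
\end{equation}

Now compare \eqref{Lform} with the operator in \eqref{kolm}. In their difference, the coefficients are $O(1)$ for $\nabla_x$ and $\nabla_x^2$, $O(\tau)$ for $\nabla_h$ and $\nabla_x\nabla_h$, $O(\tau^2)$ for $\del_\tau\nabla_h$, and $O(\tau^{5/2}\ell^{1/2})$ for $\nabla_z^2$. By \eqref{der}, each of these terms contributes $O(\ell^5\tau^{-1/2})G$. We can therefore fix $c_0$ so small that
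$$\Lcal G\ge\frac18\,\tau^{-3/4}G\quad\text{on }\Omega .$$

Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $(-\infty,1]$ and $0<\Gamma'\le1$ on $(1,\infty)$. The function $\Gamma(G)$, extended by zero, is smooth away from the diagonal, and there
$$\Lcal\,\Gamma(G)=\Gamma'(G)\,\Lcal G+\frac12\Gamma''(G)\sum_{j\geq 1}(V_jG)^2\ge\frac18\,\Gamma'(G)\,G\ge0 .$$
At $(\alpha,\beta,\lambda)=(3,2,0)$ we have $G>2$ at a point with $x=0$, $z=0$, and $\tau$ small. The relation between $h$ and $\vv=\eps^{-1}\exp_x^{-1}y$ is continuous up to $\eps=0$. After decreasing $\lambda_0$, we can thus choose $\omega$ supported near $(3,2)$ and an open set $\Ocal\Subset TM\setminus0$ such that $G>2$ on $\Ocal_\eps$ whenever $(\alpha,\beta)\in\operatorname{supp}\omega$ and $\lambda\le\lambda_0$. Hence
\begin{equation}\label{pos}
\Lcal\,\Gamma(G)\ge c\,\one_{\Ocal_\eps}\quad\text{off the diagonal.}
\end{equation}

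{\sl Step 3. Removing the diagonal.} Take a smooth $\vartheta$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta$, set
$$\Psi_\delta:=\eps^{-n}\,\omega(\alpha,\beta)\,\vartheta(\tau/\delta)\,\Gamma(G).$$
We have $G\le\bar G(h):=\tau^{-3(n-1)/2}e^{-c|z|^2/\tau^3}$, and $\int\bar G\,dz$ is independent of $\tau$. At fixed $(x,y)$, the derivatives of $h$ in $\alpha,\beta$ are $O(|h|)$ and those of $\Sigma$ are bounded. By \eqref{der},
$$|\Psi_\delta|+|\del_\alpha\Psi_\delta|+|\del_\beta\Psi_\delta|\le C\eps^{-n}\ell^4\tau^{-1/2}\,\bar G(h)\,\one_{0<\tau<1/2}.$$
Since $\ell^4\tau^{-1/2}$ is integrable at $\tau=0$, we get $\|\Psi_\delta\|_*\le C$, uniformly in $\delta$ and $\lambda$.

On $\Omega\cap\{\delta\le\tau\le2\delta\}$, the function $\vartheta=\vartheta(\tau/\delta)$ satisfies $|\Lcal\vartheta|\le C/\delta$ and $|V_j\vartheta|\le C$, while $|V_jG|\le CG/\delta$. With \eqref{pos}, this gives for small $\delta$
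$$\Lcal\Psi_\delta\ge\eps^{-n}\omega\,\Big(c\,\one_{\Ocal_\eps}-C\delta^{-1}\bar G(h)\,\one_{\Omega\cap\{\delta\le\tau\le2\delta\}}\Big).$$
Because $\alpha-\beta\ge1/2$, we have $F\le2|u(x)-u(y)|/\lambda$. The pairing of $F$ with the negative term is therefore at most
$$\frac C\lambda\,\sup_{\alpha,\beta}\ \sup_{|h|\le4\delta}\int_{|x|<\rho}\big|u(t,x+\eps B(x)h)-u(t,x)\big|\,dx .$$
For fixed $\lambda$ this is bounded, and it tends to zero with $\delta$ since $u(t)\in L^1$. Apply Lemma~\ref{two} to $\Psi_\delta$ and let $\delta\to0$ by dominated convergence. We obtain $c\,\mu(\Ocal_\eps)\le CD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inter}]
We spread the bound of Lemma~\ref{cusp} by the ellipticity of $\Lcal$ off the diagonal. Use the variables $\zeta=(x,\vv)$, with $y=\exp_x(\eps\vv)$. They are valid on any given compact subset of $TM\setminus0$ once $\lambda$ is small. As $\eps\to0$, the fields $\sigma_j^{(2)}$ converge smoothly to the lifts of the $\sigma_j$ to $TM$. The drift $a(\cdot,\lambda\beta)^{(2)}+\eps b\cdot\nabla_x$ stays bounded. By (N2), $\Lcal$ is uniformly elliptic, with bounded coefficients, on compact subsets of $TM\setminus 0$.

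Let $\mathcal U$ be the set of points of $TM\setminus0$ having a neighborhood $\Ocal'$ such that $\mu(\Ocal'_\eps)\le C'D$ for all small $\lambda$, with some constant $C'$. This set is open and contains $\Ocal$. We claim that it is closed.

Let $\zeta_1$ lie in its closure. Choose a coordinate ball $\{|\zeta-\zeta_0|\le r\}$ with $\zeta_0\in\mathcal U$ and $|\zeta_1-\zeta_0|<r/2$. The desired bound holds on a smaller ball $\{|\zeta-\zeta_0|\le r'\}$. The function $\varpi:=r^2-|\zeta-\zeta_0|^2$ satisfies, for $q\ge3$,
$$\Lcal(\varpi_+^q)\ge q\,\varpi_+^{q-2}\big(c(q-1)|\zeta-\zeta_0|^2-C\big).$$
For $q$ large, the right-hand side is nonnegative outside the small ball, and is bounded below by a positive constant when $r'\le|\zeta-\zeta_0|\le r/2$. Lemma~\ref{two}, applied to $\Psi=\eps^{-n}\omega\varpi_+^q$, for which $\|\Psi\|_*\le C$, extends the bound to the ball of radius $r/2$. So $\zeta_1\in\mathcal U$.

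Since $TM\setminus0$ is connected, it equals $\mathcal U$. Covering the compact set $\{1/L\le|\vv|\le L\}$, we find $\lambda_L>0$ such that
\begin{equation}\label{ann}
\mu\big(\{\eps/L\le d(x,y)\le L\eps\}\big)\le C_LD
\end{equation}
for $\lambda\le\lambda_L$. Only finitely many dyadic $\lambda\le\lambda_0$ remain. For each of them we repeat the argument, starting from $\Ocal_\eps$, on the complement of the diagonal in $M\times M$. That manifold is connected, and $\Lcal$ is elliptic on it by (N1). So \eqref{ann} holds for all $\lambda\le\lambda_0$. Finally, $F\ge\one_{u(x)>4\lambda}\one_{u(y)\le\lambda}$ and $\int\omega=1$, and it remains to let $T\to\infty$.
\end{proof}

\section{Mixing of entropy solutions}\label{MIX}

The first statement concerns linear transport. It is due to Bedrossian, Flynn, and Punshon-Smith \cite{BFP}, in a much wider setting and building on \cite{DKK}. To be self-contained, we include a proof for our noises, which follows their strategy and is short because of ellipticity.

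\begin{theorem}\label{lin} {\rm (Mixing without loss of derivatives.)}
There are $s\in(0,1/2)$ and $\gamma,C>0$ such that, for all $w_0\in L^2(M)$ with zero mean,
$$\EE\|w_0\circ\phi_t^{-1}\|_{-s}^2\le Ce^{-\gamma t}\|w_0\|_{-s}^2,\qquad t\ge0 .$$
\end{theorem}

We fix this $s$. When $f$ has order $k$ at $0$, we set
$$p:=2+2ks .$$
The reason for this choice is that a wave of amplitude $\lambda$ and length $\lambda^k$ has $\|\cdot\|_{-s}^2$ of size $\lambda^p$. The next lemma says that the nonlinearity creates nothing coarser than such waves.

\begin{lemma}\label{rem} {\rm (The nonlinear remainder.)}
Let $f$ have order $k$ at $0$, and let $\|u_0\|_\infty\le A$. For $0\le t\le1$, the function $\Rcal:=u(t)-u_0\circ\phi_t^{-1}$ has zero mean and
$$\EE\|\Rcal\|_{-s}^2\le C_A\|u_0\|_p^p .$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lin}]
By density we may assume $w_0$ smooth. Write $w(t)=w_0\circ\phi_t^{-1}$.

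{\sl Step 1. Low frequencies.} By (N1) away from the diagonal and by (N2) near it, smooth functions $\Phi$ on $M\times M$ satisfy
$$\sum_j|\sigma_j^{(2)}\Phi|^2\ge c\,d(x,y)^2\,|\nabla\Phi|^2 .$$
For small $\rho$ the domain $\{d>\rho\}$ is connected, and Poincar\'e's inequality controls $\Phi-\Phi_0$ there for some constant $\Phi_0$. On $\{d<2\rho\}$, write $y=\exp_xh$ and apply Hardy's inequality $\int\varphi^2dh\le4n^{-2}\int|h|^2|\nabla\varphi|^2dh$ to a cutoff of $\Phi-\Phi_0$. This gives
$$\|\Phi\|_2^2\le C\sum_j\|\sigma_j^{(2)}\Phi\|_2^2\qquad\text{if }\iint\Phi=0 .$$
The function $\Phi(t,x,y)=\EE\big[e_i(\phi_tx)\,e_i(\phi_ty)\big]$ is smooth, has zero mean, and solves $\del_t\Phi=X^{(2)}\Phi+\frac12\sum_j(\sigma_j^{(2)})^2\Phi$. Hence $\frac d{dt}\|\Phi\|_2^2=-\sum_j\|\sigma^{(2)}_j\Phi\|_2^2$, and for some $\gamma_0>0$ independent of $i$,
$$\EE\la w(t),e_i\ra^2=\iint w_0(x)w_0(y)\,\Phi(t,x,y)\,dx\,dy\le C_ie^{-\gamma_0t}\|w_0\|_2^2 .$$
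By \eqref{flow}, the same quantity is at most $C_ie^{\Lambda t}\|w_0\|_{-1}^2$. Fix $s\in(0,1/2)$ with $\gamma_1:=(1-s)\gamma_0-s\Lambda>0$. Interpolation of the linear map $w_0\mapsto\la w(t),e_i\ra$ gives
\begin{equation}\label{low}
\EE\la w(t),e_i\ra^2\le C_ie^{-\gamma_1t}\|w_0\|_{-s}^2 .
\end{equation}

{\sl Step 2. A decreasing symbol.} Let $\hat X,\hat\sigma_j$ be the Hamiltonian lifts to $T^*M\setminus0$, and set $\hat\Lcal=\hat X+\frac12\sum_j\hat\sigma_j^2$. On functions homogeneous of degree $-n/2$ in the fibers, $\hat\Lcal$ acts as an elliptic operator on the cosphere bundle. It therefore has a smooth principal eigenfunction $\pi>0$, with $\hat\Lcal\pi=-\gamma_2\pi$.

The lifts commute with dilations and preserve the Liouville measure. So the derivative along them of a function of degree $-n$ has zero integral over the cosphere bundle. It follows that
$$\gamma_2\int\pi^2=\frac12\sum_j\int(\hat\sigma_j\pi)^2 .$$
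This is positive, since the $\hat\sigma_j$ span and $\pi$ is not constant. The function $\pi_s:=\pi^{4s/n}$ has degree $-2s$ and, by concavity, $\hat\Lcal\pi_s\le-3\gamma_3\pi_s$ with $3\gamma_3=4s\gamma_2/n>0$.

{\sl Step 3. High frequencies.} Choose a self-adjoint pseudodifferential operator $P$ with principal symbol $\pi_s$, such that $\la Pw,w\ra$ is comparable to $\|w\|^2_{-s}$ on functions with zero mean. By It\^o's formula,
$$\frac d{dt}\EE\la Pw,w\ra=\EE\la P'w,w\ra,\qquad P':=[X,P]+\frac12\sum_j[\sigma_j,[\sigma_j,P]].$$
The operator $P'$ has order $-2s$ and principal symbol $\hat\Lcal\pi_s$. G\aa rding's inequality gives, for some finite $i_0$,
$$\la P'w,w\ra\le-2\gamma_3\la Pw,w\ra+C\|w\|_{-s-1/2}^2\le-\gamma_3\la Pw,w\ra+C\sum_{i\le i_0}\la w,e_i\ra^2 .$$
We conclude by \eqref{low} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rem}]
We argue as in Marcinkiewicz's interpolation theorem. For any real $\lambda>0$, let $u^\lambda$ be the solution whose data $u_0^\lambda$ is the truncation of $u_0$ to $[-\lambda,\lambda]$. Let $\Rcal^\lambda$ be its remainder. Both remainders have zero mean by conservation of mass.

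Use \eqref{weak} with $\varphi=\psi\circ\phi_t$. It gives
$$\int\Rcal^\lambda\psi\,dx=\int_0^t\!\!\int\tilde f(x,u^\lambda(r))\cdot\nabla(\psi\circ\phi_{r,t})\,dx\,dr .$$
By \eqref{order}, \eqref{flow}, and the monotonicity of the $L^{2k+2}$ norm,
\begin{equation}\label{r1}
\EE\|\Rcal^\lambda\|_{-1}^2\le C_A\int\min(|u_0|,\lambda)^{2k+2}\,dx .
\end{equation}
Since $|u^\lambda|\le\lambda$, we see by separating the cases $|u|\le2\lambda$ and $|u|>2\lambda$ that
$$|u-u^\lambda|^2\le3\lambda\,|u-u^\lambda|+9\,(|u|-\lambda)_+^2 .$$
The integrals of both terms on the right are nonincreasing in time. Hence
\begin{equation}\label{r2}
\|\Rcal-\Rcal^\lambda\|_2^2\le C\int_{|u_0|>\lambda}u_0^2\,dx .
\end{equation}

By the spectral theorem, $\|\Rcal\|_{-s}^2=c_s\int_0^\infty r^{2s}\|K_r\Rcal\|_2^2\,dr/r$, and
$$\|K_r\Rcal\|_2\le r^{-1}\|\Rcal^\lambda\|_{-1}+\|\Rcal-\Rcal^\lambda\|_2 .$$
Take $r=\lambda^k$ and insert \eqref{r1} and \eqref{r2}:
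$$\EE\|\Rcal\|_{-s}^2\le C_A\int_M\int_0^\infty\lambda^{2ks}\Big(\lambda^{-2k}\min(|u_0|,\lambda)^{2k+2}+u_0^2\,\one_{\lambda<|u_0|}\Big)\frac{d\lambda}\lambda\,dx .$$
As $0<s<1$, the inner integral is a constant multiple of $|u_0|^{2+2ks}$.
\end{proof}

\section{The decay theory}\label{DEC}

Suppose first that $f$ has order $k$ at $0$. The function $-u$ solves \eqref{eq} with the flux $-f(x,-\xi)$, which has the same order. We choose $\lambda_0$ so that Theorem~\ref{inter} applies to both $u$ and $-u$. Sums over $\lambda$ run over the dyadic numbers $\lambda\le\lambda_0$.

The last ingredient involves no dynamics. It says that a function is either coarse or oscillates at the scale at which it breaks.

\begin{lemma}\label{stat}
For all $A,\delta>0$ there are $L$ and $C$ such that every $w$ with zero mean and $\|w\|_\infty\le A$ satisfies
$$\|w\|_p^p\le\delta\,\|w\|_{-s}^2+C\sum_\lambda\lambda^p\big(I_{\lambda,L}(w)+I_{\lambda,L}(-w)\big).$$
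\end{lemma}

\begin{proof}
At a point where $w\ne0$, the largest dyadic $\lambda\le\lambda_0$ with $4\lambda<|w|$ is at least $\min(1/8,\lambda_0/A)\,|w|$. Hence
\begin{equation}\label{layer}
\|w\|_p^p\le C_A\sum_\lambda\lambda^p\,\big|\{|w|>4\lambda\}\big| .
\end{equation}
Let $0<\theta\le1/2$ and $R\ge1$, and put $K=K_{R\eps}$ with $\eps=\lambda^k$. By \eqref{heat}, $K(x,y)\le C\eps^{-n}$. Moreover, the mass of $K(x,\cdot)$ outside the annulus $\{\eps/L\le d\le L\eps\}$ is at most $C(L^{-n}+R^2L^{-2})$. We choose $L=L(R,\theta)$ to make it at most $\theta/2$.

If $K\one_{w\le\lambda}(x)\ge\theta$, the annulus around $x$ meets $\{w\le\lambda\}$ in a set of measure at least $c\,\theta\eps^n$. The set of such points $x$ with $w(x)>4\lambda$ thus has measure at most $C\theta^{-1}I_{\lambda,L}(w)$.

If $K\one_{w\le\lambda}(x)<\theta$, set $w^*:=|w|\one_{|w|>\lambda/(8\theta)}$. From the pointwise inequality
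$$w\ge\lambda\one_{w>\lambda}-\frac\lambda{8\theta}\one_{w\le\lambda}-w^*$$
we get $Kw(x)\ge3\lambda/8-Kw^*(x)$. So either $Kw(x)\ge\lambda/8$ or $Kw^*(x)\ge\lambda/4$. Chebyshev's inequality now gives
$$|\{w>4\lambda\}|\le C\theta^{-1}I_{\lambda,L}(w)+64\lambda^{-2}\|K_{R\eps}w\|_2^2+4\lambda^{-1}\|w^*\|_1 .$$

Multiply by $\lambda^p$ and sum. Since $p-2=2ks$,
$$\sum_\lambda\lambda^{p-2}\|K_{R\eps}w\|_2^2=\sum_i\la w,e_i\ra^2\sum_\lambda\lambda^{2ks}e^{-2(R\nu_i\lambda^k)^2}\le CR^{-2s}\|w\|_{-s}^2 .$$
Also,
$$\sum_\lambda\lambda^{p-1}\|w^*\|_1=\int|w|\sum_{\lambda<8\theta|w|}\lambda^{p-1}\,dx\le C\theta^{p-1}\|w\|_p^p .$$
Do the same for $-w$ and insert the result in \eqref{layer}. Choose $\theta$ small enough to absorb the last term, and then $R$ large in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\sl Step 1. Exponential decay.} Let $f$ have order $k$, and let $u_0$ have zero mean, with $\|u_0\|_\infty\le A$. Set
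$$Q(t):=\EE\|u(t)\|_p^p,\qquad\Hcal(t):=\EE\|u(t)\|_{-s}^2 .$$
Integrate Lemma~\ref{stat} in time and apply Theorem~\ref{inter} to $\pm u$. Since $\sum_\lambda\lambda^{p-1}(|u_0|-\lambda)_+\le C|u_0|^p$, we obtain, for all $\delta,T>0$,
\begin{equation}\label{A}
\int_0^TQ\,dt\le\delta\int_0^T\Hcal\,dt+C_\delta\,Q(0).
\end{equation}

We next bound $\Hcal$ in terms of $Q$. Given $t>0$, divide $[0,t]$ at the times $0=t_0<t_1<\dots<t_J=t$, where all steps have length one except the first, which has length at most one. Put $\Rcal_j:=u(t_j)-u(t_{j-1})\circ\phi_{t_{j-1},t_j}^{-1}$. Then
$$u(t)=u_0\circ\phi_t^{-1}+\sum_{j=1}^J\Rcal_j\circ\phi_{t_j,t}^{-1}.$$
The function $\Rcal_j$ has zero mean and is independent of $\phi_{t_j,t}$. By Theorem~\ref{lin}, Lemma~\ref{rem}, and the Markov property,
$$\EE\|\Rcal_j\circ\phi_{t_j,t}^{-1}\|_{-s}^2\le Ce^{-\gamma(t-t_j)}Q(t_{j-1}).$$
The triangle and Cauchy--Schwarz inequalities give
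$$\Hcal(t)\le Ce^{-\gamma t/2}\big(\Hcal(0)+Q(0)\big)+C\sum_{1\le i\le t}e^{-\gamma i/2}Q(t-i).$$
Therefore, with $C_1$ independent of $T$ and $\delta$,
\begin{equation}\label{B}
\int_0^T\Hcal\,dt\le C_1\Big(\Hcal(0)+Q(0)+\int_0^TQ\,dt\Big).
\end{equation}

Take $\delta=1/(2C_1)$ in \eqref{A}, combine it with \eqref{B}, and let $T\to\infty$:
$$\int_0^\infty(Q+\Hcal)\,dt\le C_2\big(Q(0)+\Hcal(0)\big).$$
We finish by Datko's argument \cite{Dat}. The class of data is preserved by the evolution. By the Markov property, the function $Z(t):=\int_t^\infty(Q+\Hcal)$ therefore satisfies $Z\le-C_2Z'$, so that $Z(t)\le Z(0)e^{-t/C_2}$. As $Q$ is nonincreasing, $Q(t+1)\le Z(t)$. Since $\EE\|u(t)\|_1\le Q(t)^{1/p}$, the upper bound in \eqref{exp} follows.

The norm $\|u(t)\|_1$ is nonincreasing along each path, and $\|u\|_q^q\le A^{q-1}\|u\|_1$. So the almost sure bound holds with
$$\Xi:=\sum_{j\ge0}e^{c(j+1)/2}\|u(j)\|_1 .$$

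{\sl Step 2. Lower bounds.} Suppose only that $\tilde f=O(\xi^{k+1})$. Take a smooth $\varphi\not\equiv0$ with zero mean and $\|\varphi\|_\infty\le1$, and let $u_0=\delta\varphi$ with $0<\delta\le A$. Then $|u|\le\delta$, and \eqref{weak} gives
\begin{equation}\label{lower}
\|u(t)\|_1\ge\delta\|\varphi\|_2^2-C_k\,\delta^{k+1}\int_0^t\|\nabla(\varphi\circ\phi_r^{-1})\|_1\,dr .
\end{equation}
By \eqref{flow}, the expectation of the last integral is at most $Ce^{\Lambda t}$. Choosing $\delta$ to be a small multiple of $e^{-\Lambda t/k}$, we find
$$\Theta_A(t)\ge c_k\,e^{-\Lambda t/k}.$$
This completes assertion 2. If $f$ does not have finite order, the bound holds for every $k$ with the same $\Lambda$, which is assertion 3.

{\sl Step 3. The criterion for decay.} If $\del_\xi^2f\equiv0$ near $\xi=0$, small data give $u(t)=u_0\circ\phi_t^{-1}$, and $\|u(t)\|_1$ is constant.

Otherwise $f$ has order one at nonzero states $\xi_0$ arbitrarily close to $0$. Replacing $u$ by $-u$ if necessary, we may assume they are positive. Fix such a $\xi_0$, and let $u_0$ have zero mean, with $\|u_0\|_\infty\le A$. Then
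$$|\{u(t)\le\xi_0\}|\ge\theta:=\xi_0/(A+\xi_0).$$
Apply Theorem~\ref{inter} to $u-\xi_0$, with a small $\lambda\le\xi_0$. Take $L$ so large that $L\eps$ exceeds the diameter of $M$ and that balls of radius $\eps/L$ have volume at most $\theta/2$. Then
$$I_{\lambda,L}(u-\xi_0)\ge\frac\theta2\,\big|\{u>5\xi_0\}\big| .$$
So the nonincreasing function $t\mapsto\int(u(t)-5\xi_0)_+\,dx$ is almost surely integrable on $\RR_+$, and tends to zero. Hence
$$\limsup_{t\to\infty}\|u(t)\|_1=2\limsup_{t\to\infty}\int u(t)_+\,dx\le10\,\xi_0 .$$
Letting $\xi_0\to0$ along a sequence proves assertion 1.
\end{proof}

\section{Conservation laws without noise}\label{DET}

\subsection*{The sphere}

With an affine flux, the noise produces no decay at all. On the sphere, the flux alone cannot produce an exponential rate either.

\begin{proposition}
Let $M=S^2$ and $\sigma_j=0$. For every geometry-compatible flux with $\tilde f=O(\xi^{k+1})$, and in particular always with $k=1$, one has $\Theta_A(t)\ge c\,(1+t)^{-1/k}$.
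\end{proposition}

\begin{proof}
The field $X$ has a stream function. So there is a smooth $\varphi\not\equiv0$, with zero mean and $\|\varphi\|_\infty\le1$, which is invariant under the flow of $X$. The last integral in \eqref{lower} is then $t\|\nabla\varphi\|_1$. Choose $\delta$ to be a small multiple of $(1+t)^{-1/k}$.
\end{proof}

\subsection*{Hyperbolic surfaces}

In dimension three, negative curvature can play the part of the noise, as an explicit example shows. Let $M$ be the unit tangent bundle of a closed surface of curvature $-1$. Let $X$ and $U$ generate the geodesic flow $\phi_t$ and the stable horocycle flow $h_r$. Both preserve the volume, and $\phi_t^*U=e^tU$. By Burger's theorem \cite{Bu}, there is $\beta\in(0,1)$, depending only on the surface, such that every smooth $u_0$ with zero mean satisfies
$$\Big|\int_0^yu_0(h_rx)\,dr\Big|\le C(1+|y|)^\beta,\qquad x\in M,\ y\in\RR .$$

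\begin{proposition}
For $f=\xi X+\frac12\xi^2U$, without noise, smooth data with zero mean satisfy
$$\|u(t)\|_\infty\le C(u_0)\,e^{-t(1-\beta)/(2-\beta)}.$$
\end{proposition}

\begin{proof}
In the time $\tau=e^t-1$, the function $v=u\circ\phi_t$ solves $\del_\tau v+U(v^2/2)=0$. This is Burgers' equation on each horocycle. Its orbitwise entropy solution is the entropy solution on $M$, because $h_r$ preserves the volume. By Lax's formula \cite{Lax}, $v(\tau,x)=-y/\tau$, where $y$ minimizes $\int_0^yu_0(h_rx)\,dr+y^2/(2\tau)$. The minimum is nonpositive, so $y^2\le2C\tau(1+|y|)^\beta$. Hence $|y|\le C\tau^{1/(2-\beta)}$ for $\tau\ge1$, which gives the claim.
\end{proof}

We do not know whether exponential decay holds for general nonlinear perturbations of a mixing Anosov flow. The proof of Theorem~\ref{main} does not apply there, since Theorem~\ref{lin} is false for deterministic flows.

\end{document}
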